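\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=4pt}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\title{\bfseries Sharp exponents for the Duke--Erd\H{o}s--R\"odl problem on strongly cycle-connected subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A graph is strongly $C_6$-connected if any two of its edges lie on a common cycle of length four or six, and any two adjacent edges lie on a common four-cycle. Let $g(n,m)$ be the number of edges in the largest such subgraph guaranteed by $n$ vertices and $m$ edges. In 1984, Duke, Erd\H{o}s and R\"odl proved the lower bound $cn^{2-5\beta}$ for $m=n^{2-\beta}$, and it has been asked since whether $5$ can be lowered to $3$. We determine the exponent for every $\beta>1/4$.
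\begin{itemize}
\item For $1/4<\beta\le1/3$, we prove that $g(n,\lfloor n^{2-\beta}\rfloor)=n^{2-5\beta+o(1)}$. The exponent obtained in 1984 is therefore optimal throughout this range.
\item For $1/3\le\beta\le1/2$, we prove that $g(n,\lfloor n^{2-\beta}\rfloor)=n^{1-2\beta+o(1)}$.
\end{itemize}
The host graphs are random samples from a power of a fixed incidence structure over a finite field. Their analysis combines tangent hyperplanes to a sphere with the spread lemma.
\end{abstract}

\section{Introduction}\label{sec:introduction}
Graphs in this paper are finite and simple, and a subgraph is not required to be induced. The numbers of vertices and edges of $G$ are $v(G)$ and $e(G)$, the neighborhood of a vertex $u$ is $N(u)$, and $e(X,Y)$ counts the edges between disjoint sets $X$ and $Y$. We put $[D]=\{1,\ldots,D\}$. Logarithms without a subscript are natural. An event holds \emph{with high probability} if its probability tends to one as $n\to\infty$.

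A graph $H$ is \emph{$C_6$-connected} if any two distinct edges belong to a common cycle of length four or six in $H$. It is \emph{strongly $C_6$-connected} if, in addition, any two adjacent edges belong to a common four-cycle in $H$. A single edge has both properties. Define
\[
g(n,m):=\min_{\substack{v(G)=n\\ e(G)=m}}\max\{e(H):H\subseteq G\text{ is strongly $C_6$-connected}\}.
\]

The study of this function goes back to Duke and Erd\H{o}s~\cite{DukeErdos}, who showed that it is quadratic in $n$ when $m$ is. Duke, Erd\H{o}s, and R\"odl~\cite{DER1984} considered graphs with $n^{2-\beta}$ edges. They proved that the largest $C_6$-connected subgraph one can guarantee has order $n^{2-3\beta}$ for $0<\beta<1/2$, and Gao and Zhao~\cite{GaoZhao} recently extended this to the optimal range $0<\beta\le2/3$. For strongly $C_6$-connected subgraphs, the lower bound in~\cite{DER1984} is only $cn^{2-5\beta}$. Whether it can be raised to $cn^{2-3\beta}$ is one of the two questions on this topic recorded by Chung and Graham~\cite{ChungGraham}. Fox and Sudakov~\cite{FoxSudakov} settled the other one, on cycles of length eight, and restated this one as open. Li~\cite{Li} has since constructed, for $1/3\le\beta<1/2$, graphs with $\Theta(n^{2-\beta})$ edges whose strongly $C_6$-connected subgraphs have $O(n^{2-3\beta}/\log^2n)$ edges. That bound leaves the exponent undetermined.

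\begin{problem}\label{prob:main}
What is the exponent of $g(n,\lfloor n^{2-\beta}\rfloor)$? In particular, can the exponent $2-5\beta$ of Duke, Erd\H{o}s, and R\"odl be improved?
\end{problem}

We answer both questions for all $\beta>1/4$.

\begin{theorem}\label{thm:main}
For every fixed real number $\beta$ with $1/4<\beta\le1/2$,
\[
g(n,\lfloor n^{2-\beta}\rfloor)=
\begin{cases}
n^{2-5\beta+o(1)}&\text{if }1/4<\beta\le1/3,\\
n^{1-2\beta+o(1)}&\text{if }1/3\le\beta\le1/2.
\end{cases}
\]
\end{theorem}

For $\beta>1/2$, a host graph without four-cycles shows that the function equals $1$ for large $n$. Thus Theorem~\ref{thm:main} covers half of the nontrivial range. For $1/4<\beta\le1/3$, it says that the condition on adjacent edges costs the entire factor $n^{2\beta}$ that separated the two bounds of~\cite{DER1984}. We do not determine the exponent for $0<\beta\le1/4$.

The two exponents have a simple meaning. In a bipartite graph, the neighborhoods of two adjacent vertices typically span $n^{2-3\beta}$ edges. Replacing each vertex by a pair, and each neighborhood by a common neighborhood, ensures the strong condition and leaves $n^{2-5\beta}$ edges. To show that this replacement cannot be avoided, we need a graph with two features. Each neighborhood must contain many pairs with unusually few common neighbors, and every large set whose members pairwise have common neighbors must resemble a neighborhood.

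For the first feature we use Behrend's sphere~\cite{Behrend}, reduced modulo a prime as in the theory of matching vector families~\cite{DGY,YGK}. For the second we attach a random set of points to each vertex. This device is borrowed from the long code~\cite{BGS,DinurSafra}, and we analyze it by the spread approximation method of Kupavskii and Zakharov~\cite{KZ}. The edge equation is a higher-dimensional version of the point--line equation used in~\cite{GaoZhao}. As in the lifts in~\cite{GaoZhao,Li}, it creates groups of vertices no two of which have a common neighbor.

Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. The upper bound occupies Sections~\ref{sec:structure}--\ref{sec:bound}, and Section~\ref{sec:lower} gives the short lower-bound argument.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Bipartite structure}\label{sec:structure}
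In a bipartite graph, strong $C_6$-connectedness is a condition on common neighborhoods. The forward implication below also appears in~\cite{Li}.

\begin{lemma}\label{lem:bipartite}
A bipartite graph $H$ with at least two edges and no isolated vertices is strongly $C_6$-connected if and only if any two vertices in the same class have at least two common neighbors.
\end{lemma}

\begin{proof}
Let $H$ be strongly $C_6$-connected, and let $u,u'$ lie in the same class. An edge at $u$ and an edge at $u'$ lie on a cycle of length four or six, which provides a common neighbor $v$. A four-cycle through $uv$ and $u'v$ provides a second one.

Now assume the condition on common neighbors. Adjacent edges then lie on a four-cycle. Consider disjoint edges $uv$ and $u'v'$, with $u,u'$ in the same class. If $uv'$ and $u'v$ are edges, we again have a four-cycle. Otherwise $N(u)\cap N(u')$ contains at most one of $v,v'$, and $N(v)\cap N(v')$ contains at most one of $u,u'$. So we can choose $z$ and $z'$ in these two sets outside $\{u,u',v,v'\}$. The cycle $u-v-z'-v'-u'-z-u$ contains both edges.
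\end{proof}

\subsection{The finite-field construction}\label{sec:construction}
Fix $1/4<\beta\le1/2$ and $0<\eps<(4\beta-1)/30$, and put $t=\lceil3/\eps\rceil$. Let $k$ be an integer that is sufficiently large in terms of $t$, and let $q$ be a prime that is sufficiently large in terms of $k$. All these parameters stay fixed as $n\to\infty$.

\begin{lemma}\label{lem:tangent}
There is a set $P\subseteq\F_q^k$ of size $L\ge q^{k/2-2}$ with the following property. For every $x\in P$, some affine function $\tau_x\colon\F_q^k\to\F_q$ vanishes at $x$ and at no other point of $P$.
\end{lemma}

\begin{proof}
Let $r=\lfloor\sqrt{q/k}\rfloor$. The squared Euclidean norm takes at most $q$ values on $\{0,\ldots,r-1\}^k$. Hence some value $c$ is taken on a set $P$ of at least $r^k/q\ge q^{k/2-2}$ points. For $x\in P$, let $\tau_x(y)=2c-2\langle x,y\rangle$. If $y\in P$, then $\tau_x(y)=\|x-y\|^2$ is an integer in $[0,q)$, and it is zero only for $y=x$. Now reduce everything modulo $q$.
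\end{proof}

A \emph{left label} is a pair $(w,R)$, where $w\colon\F_q^k\to\F_q$ is affine and $R\subseteq P$. A \emph{right label} is a pair $(x,b)\in P\times\F_q$. We call two such labels \emph{incident} if
\[
w(x)=b\qquad\text{and}\qquad x\in R.
\]
A random right label is uniformly distributed. In a random left label, $w$ is uniform among the $q^{k+1}$ affine functions and, independently, $R$ contains each point independently with probability $p=(\log q)^{-2}$. Each right label is thus incident with a random left label with probability $p/q$.

The sets $R$ serve only to obtain Lemma~\ref{lem:rigid}. Its proof needs the spread lemma of Frankston, Kahn, Narayanan, and Park~\cite{FKNP}, which builds on the work of Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ}. A distribution $\nu$ on subsets of $P$ is \emph{$\sigma$-spread} if $\nu(\{R:Z\subseteq R\})\le\sigma^{|Z|}$ for all $Z\subseteq P$.

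\begin{lemma}[\cite{FKNP}]\label{lem:spread}
There is an absolute constant $C_0$ with the following property. Let $\nu$ be a $\sigma$-spread distribution on subsets of a finite set $P$ with $|P|\ge2$, and let $C_0\sigma\log|P|\le\rho\le1$. If $W$ contains each point of $P$ independently with probability $\rho$, then $W$ contains a member of the support of $\nu$ with probability at least $1/2$.
\end{lemma}

\begin{lemma}\label{lem:rigid}
Let $\mathcal F$ be a family of left labels such that any two members, equal or not, are incident with a common right label. There is a set $Z$ of at most $3\log q$ right labels such that the members of $\mathcal F$ incident with no element of $Z$ have total probability at most $q^{-2}$.
\end{lemma}

\begin{proof}
Let $\mu$ be the distribution of the random set $R$. For a family $\mathcal R$ with $\mu(\mathcal R)>q^{-2}$, define a \emph{core} to be a set $S$ maximizing
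\[
\mu(\{R\in\mathcal R:S\subseteq R\})\,(2p)^{-|S|}.
\]
This quantity is at most $2^{-|S|}$ and at least $\mu(\mathcal R)$, so $|S|\le3\log q$. Let $\nu$ be the distribution of $R\setminus S$, conditioned on $R\in\mathcal R$ and $S\subseteq R$. The maximality of $S$ shows that $\nu$ is $2p$-spread.

Write $\mathcal R_w=\{R:(w,R)\in\mathcal F\}$. If $\mu(\mathcal R_w)\le q^{-2}$ for every $w$, take $Z=\varnothing$. Otherwise fix $w$ with $\mu(\mathcal R_w)>q^{-2}$, and let $S$ and $\nu$ be a core of $\mathcal R_w$ and its distribution. Put
\[
Z=\{(x,w(x)):x\in S\}.
\]
For an affine function $w'$, let $\mathcal R'$ consist of those $R'\in\mathcal R_{w'}$ for which $(w',R')$ is incident with no element of $Z$. It suffices to prove that $\mu(\mathcal R')\le q^{-2}$.

Suppose not, and let $S'$ and $\nu'$ be a core of $\mathcal R'$ and its distribution. A sample from $\nu$ meets $S'$ with probability at most $2p|S'|\le1/2$. Conditioning $\nu$ on avoiding $S'$ therefore gives a $4p$-spread distribution $\nu''$. Since $q$ is large, $4pC_0\log L\le1/4$.

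Let $W$ be a uniformly random subset of $P$. It can be coupled to contain two independent random sets of density $1/4$. By Lemma~\ref{lem:spread}, $W$ contains a member of the support of $\nu''$ with probability at least $3/4$. The same holds for $P\setminus W$ and $\nu'$. When both events occur, we obtain $R\in\mathcal R_w$ and $R'\in\mathcal R'$ with
\[
R\setminus S\subseteq W\setminus S'\qquad\text{and}\qquad R'\setminus S'\subseteq P\setminus W.
\]
Hence $R\cap R'\subseteq S$. A right label $(x,b)$ incident with both $(w,R)$ and $(w',R')$ must then satisfy $x\in S$ and $b=w(x)$. It belongs to $Z$, contrary to $R'\in\mathcal R'$.
\end{proof}

\paragraph{The host graph.}
Set
\[
D=\lfloor\beta\log_qn\rfloor,\qquad\delta=q^{-D},\qquad\Lambda=n^{\eps}.
\]
Then $n^{-\beta}\le\delta\le qn^{-\beta}$. For large $n$, our choices give
\begin{equation}\label{eq:parameters}
\delta^2n\ge1,\qquad\Lambda^{21}\delta^4n\le1,\qquad\Lambda^7\delta\le\tfrac14,\qquad(\log q)^{2D}\le\Lambda^{1/2}.
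\end{equation}
The second inequality is where $\beta>1/4$ is needed. The last one bounds each of $2^D$, $p^{-D}$, and $(1+3\log q)^D$ by $\Lambda^{1/2}$.

Let $A$ and $B$ be disjoint sets of $n$ vertices. Each $u\in A$ receives a sequence of $D$ random left labels $(w_i(u),R_i(u))$, and each $v\in B$ receives a sequence of $D$ random right labels $(x_i(v),b_i(v))$. All labels are independent. In the bipartite graph $G$, we join $u$ and $v$ if their labels are incident in every coordinate $i\in[D]$.

Let $\ell$ be the least positive integer with $L^\ell\ge\Lambda^3\delta^3n$, and put $N=q^{(k+1)\ell}$. Since $\Lambda^3\delta^3n\le n$, we have $\ell\le1+(\log_qn)/(k/2-2)$. As $k$ is large, it follows that $\ell\le D$ and $q^{5\ell}L^2\le\Lambda$. Using $q^{k+1}\le q^5L^2$, the minimality of $\ell$, and~\eqref{eq:parameters}, we get
\begin{equation}\label{eq:profiles}
N\le q^{5\ell}L^{2\ell}\le\Lambda\max\{1,\Lambda^6\delta^6n^2\}\le\Lambda^7\delta^2n.
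\end{equation}

For $T\subseteq[D]$ with $|T|=\ell$, the \emph{$T$-profile} of a sequence of left labels, or of a vertex of $A$, is $(w_i)_{i\in T}$. There are $N$ possible $T$-profiles. Given points $(x_i)_{i\in T}$ of $P$, we say that two $T$-profiles $(w_i)$ and $(w_i')$ are \emph{tangent at} $(x_i)_{i\in T}$ if $w_i-w_i'$ is a nonzero multiple of $\tau_{x_i}$ for every $i\in T$. By Lemma~\ref{lem:tangent}, if the $T$-profiles of $u,u'\in A$ are tangent at $(x_i)_{i\in T}$, then
\begin{equation}\label{eq:tangent}
x_i(v)=x_i\qquad\text{for all }v\in N(u)\cap N(u')\text{ and }i\in T.
\end{equation}

\subsection{Properties of the random graph}\label{sec:random}
We repeatedly use the following Chernoff bound: a binomial random variable with mean at most $y/6$ is at least $y$ with probability at most $2^{-y}$. The first lemma is a property of the labels on each side separately. In later proofs we fix the labels on one side so that it holds, and then use the independence of the labels on the other side.

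\begin{lemma}\label{lem:generic}
With high probability, the following holds for every $j\in[t]$, every $j$ distinct vertices in one class, and every $S\subseteq[D]$. A new random label sequence for the other class is incident with all $j$ vertices in all coordinates of $S$ with probability at most $\Lambda q^{-j|S|}$.
\end{lemma}

\begin{proof}
Fix $j$ vertices in one class. Call a coordinate \emph{bad} if, in this coordinate, a random label of the other kind is incident with all their labels with probability greater than $2q^{-j}$.

Suppose that the vertices lie in $A$. For $x\in P$, their $j$ affine functions agree at $x$ with probability $q^{1-j}$, and these events are pairwise independent as $x$ varies. In a bad coordinate, more than $2Lq^{1-j}$ of them occur. Chebyshev's inequality bounds the probability of this by $q^t/L$. If the vertices lie in $B$, then a coordinate can be bad only when their $j$ points are affinely dependent, which has probability at most $tq^t/L$. In both cases, the coordinates are bad independently, each with probability at most $q^{-k/4}$.

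Put $j_0=\lceil(\eps/2t)\log_qn\rceil$. The probability that at least $j_0$ coordinates are bad is at most $2^Dq^{-kj_0/4}\le n^{-t-1}$, because $k$ is large. So, with high probability, every choice of at most $t$ vertices in one class has fewer than $j_0$ bad coordinates. The probability in the statement is then at most $2^Dq^{t(j_0-1)}q^{-j|S|}\le\Lambda q^{-j|S|}$.
\end{proof}

Put
\[
M=\Lambda^3\left(1+\frac{\delta^2n}{N}\right).
\]

\begin{lemma}\label{lem:counts}
With high probability, $G$ has the following properties.
\begin{enumerate}
\item[(i)] $e(G)\ge\delta n^2/\Lambda$.
\item[(ii)] Any two vertices in the same class have at most $\Lambda^2\delta^2n$ common neighbors.
\item[(iii)] Any two vertices of $B$ have at most $M$ common neighbors with a prescribed $T$-profile, for every $T$ of size $\ell$.
\item[(iv)] For all sets $X,Y$ in opposite classes, $e(X,Y)\le\Lambda^3(\delta|X||Y|+|X|+|Y|)$.
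\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Assertion (i).} Given the labels on $B$, the degrees in $A$ are independent and at most $n$, and their sum has mean $p^D\delta n^2\ge\delta n^2/\Lambda^{1/2}$. The variance of the sum is at most $n$ times its mean, so Chebyshev's inequality applies.

\emph{Assertions (ii) and (iii).} Fix the labels on the side of the two vertices. By Lemma~\ref{lem:generic}, the count in (ii) is binomial with mean at most $\Lambda\delta^2n$. Taking $S=[D]\setminus T$ in that lemma, the count in (iii) is binomial with mean at most $nN^{-1}\Lambda q^{-2(D-\ell)}\le\Lambda^2\delta^2n/N$. Each bound fails with probability at most $2^{-\Lambda}$, and there are $n^{O(1)}$ choices in all.

\emph{Assertion (iv).} Let $X_0$ be a set of $a$ vertices in one class, where $1\le a\le\Lambda^{-2}\delta^{-1}$. By Lemma~\ref{lem:generic}, a vertex of the other class has at least $t$ neighbors in $X_0$ with probability at most $a^t\Lambda\delta^t\le\Lambda^{1-2t}\le n^{-3}$. Since $\sum_{a\ge1}n^{2a}n^{-3a}=o(1)$, with high probability no such set $X_0$ has $|X_0|$ vertices of this kind.

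Assume this, and suppose that (iv) fails. Choose a violating pair $X,Y$ with $|X|+|Y|$ minimal, named so that $|X|\le|Y|$. By minimality, every vertex of $Y$ has more than $\Lambda^3(\delta|X|+1)$ neighbors in $X$. Let $X_0$ be a uniformly random subset of $X$ of size $\min\{|X|,\lfloor\Lambda^{-2}\delta^{-1}\rfloor\}$. Each vertex of $Y$ has at least $\Lambda/2$ neighbors in $X_0$ in expectation. By the Chernoff bound for the hypergeometric distribution, some choice of $X_0$ gives every vertex of $Y$ at least $t$ neighbors. As $|Y|\ge|X_0|$, this is a contradiction.
\end{proof}

Next we describe the sets that will contain the common neighbors of tangent pairs. Given $T\subseteq[D]$ of size $\ell$, points $(x_i)_{i\in T}$ of $P$, and functions $\phi_1,\ldots,\phi_D\colon P\to\F_q$, the corresponding \emph{cell} is
\[
\{v\in B:\ b_i(v)=\phi_i(x_i(v))\text{ for all }i\in[D],\text{ and }x_i(v)=x_i\text{ for all }i\in T\}.
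\]

\begin{lemma}\label{lem:cells}
With high probability, the following holds for every cell $Y$ and every $T\subseteq[D]$ of size $\ell$. Let $X,X'\subseteq A$ be disjoint sets of size at least $\Lambda M$, on each of which the $T$-profile is constant. Then some $u\in X$ and $u'\in X'$ have at most one common neighbor in $Y$.
\end{lemma}

\begin{proof}
There are $n^{O(1)}$ cells, and the size of each is binomial with mean $n\delta L^{-\ell}\le\Lambda^{-3}\delta^{-2}$. With high probability, all cells therefore have size at most $\Lambda^{-2}\delta^{-2}$. Fix labels on $B$ for which this statement and Lemma~\ref{lem:generic} hold.

Let $s=\lceil\log^2n\rceil$, and fix a $t$-regular bipartite graph $F$ with $s$ vertices in each class. A \emph{realization} of $F$ in $Y$ assigns distinct vertices of $A$ to the vertices of $F$ and distinct vertices of $Y$ to its edges, so that the image of each edge is adjacent to the images of its two ends. The expected number of realizations in a given cell is at most
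\[
n^{2s}|Y|^{ts}(\Lambda\delta^t)^{2s}\le\bigl(n^2\Lambda^{2-2t}\bigr)^s\le n^{-s}.
\]
Thus, with high probability, no cell has a realization. Assume this and Lemma~\ref{lem:counts}(iii).

Suppose that every pair in $X\times X'$ has two common neighbors in $Y$. Call a vertex of $Y$ a \emph{hub} if it is adjacent to at least a fraction $s^{-3}$ of $X$, or to at least a fraction $s^{-3}$ of $X'$. By Lemma~\ref{lem:counts}(iii), two vertices of $Y$ share at most a fraction $1/\Lambda$ of each of $X$ and $X'$. If there were $2s^3$ hubs for $X$, their neighborhoods would cover a fraction at least $2-4s^6/\Lambda>1$ of $X$. The same applies to $X'$, so there are at most $4s^3$ hubs. Consequently, the vertices adjacent to two hubs form a fraction at most $16s^6/\Lambda$ of $X$. For every other $u\in X$ and every $u'\in X'$, fix a common neighbor $c(u,u')\in Y$ that is not a hub.

Map the two classes of $F$ into $X$ and $X'$, respectively, choosing all images uniformly and independently. With probability $1-o(1)$, the images are distinct and no image in $X$ is adjacent to two hubs. Assign $c(u,u')$ to the edge whose ends are mapped to $u$ and $u'$. The probability that one of these $ts$ vertices is adjacent to the image of a third vertex of $F$ is at most $ts\cdot2s\cdot s^{-3}=o(1)$. When this does not happen, different edges receive different vertices. We have found a realization, a contradiction.
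\end{proof}

The last property concerns sets that avoid tangent pairs. A \emph{container} is specified by the following data:
\begin{enumerate}
\item[(a)] a set $I\subseteq[D]$ and a right label $(x_i,b_i)$ for each $i\in I$;
\item[(b)] for each $i\notin I$, a set $E_i$ of left labels of total probability at most $q^{-2}$;
\item[(c)] for each $T\subseteq I$ of size $\ell$, a set $\Pi_T$ of $T$-profiles, no two of which are tangent at $(x_i)_{i\in T}$.
\end{enumerate}
It consists of all sequences $(w_i,R_i)_{i\in[D]}$ such that $w_i(x_i)=b_i$ for $i\in I$, $(w_i,R_i)\in E_i$ for $i\notin I$, and the $T$-profile lies in $\Pi_T$ for every $T$ in (c).

\begin{lemma}\label{lem:containers}
With high probability, every container holds the label sequences of at most $\Lambda^9\delta^2n$ vertices of $A$.
\end{lemma}

\begin{proof}
Fix a container. The sequences $(w_i)_{i\in I}$ satisfying $w_i(x_i)=b_i$ for all $i\in I$ form an affine space of probability $q^{-|I|}$. Since $\tau_{x_i}(x_i)=0$, this space splits into cosets of $\bigoplus_{i\in I}\F_q\tau_{x_i}$, each of size $q^{|I|}$.

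If two members of one coset differ in at least $\ell$ coordinates, then their $T$-profiles are tangent for any set $T$ of $\ell$ such coordinates. So all members of a coset that satisfy (c) differ from any one of them in fewer than $\ell$ coordinates, and there are at most $2^Dq^\ell$ of them. The container therefore has probability at most
\[
q^{-|I|}\cdot2^Dq^{\ell-|I|}\cdot q^{-2(D-|I|)}=2^Dq^\ell\delta^2\le\Lambda^2\delta^2.
\]
There are $n^{O(1)}$ choices for (a) and (b), and at most $2^{2^DN}$ choices for (c). By~\eqref{eq:profiles}, the number of containers is at most $2^{\Lambda^8\delta^2n}$. The Chernoff bound with $y=\Lambda^9\delta^2n$ and a union bound finish the proof.
\end{proof}

\subsection{The construction bound}\label{sec:bound}

\begin{proposition}\label{prop:construction}
Let $1/4<\beta\le1/2$ and $0<\eps<(4\beta-1)/30$. For all sufficiently large $n$, there is a bipartite graph with $n$ vertices in each class and at least $n^{2-\beta-\eps}$ edges in which every strongly $C_6$-connected subgraph has
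\[
O_{\beta,\eps}\bigl(n^{27\eps}(n^{2-5\beta}+n^{1-2\beta})\bigr)
\]
edges.
\end{proposition}

\begin{proof}
Choose an outcome of $G$ satisfying Lemmas~\ref{lem:counts}, \ref{lem:cells}, and~\ref{lem:containers}. It has at least $\delta n^2/\Lambda\ge n^{2-\beta-\eps}$ edges. Let $H\subseteq G$ be strongly $C_6$-connected, with at least two edges and no isolated vertices. Denote its classes by $U\subseteq A$ and $V\subseteq B$. By Lemma~\ref{lem:bipartite}, any two vertices of $U$ have two common neighbors in $V$, and vice versa.

\smallskip\noindent\emph{The size of $U$.}
Two vertices $v,v'\in B$ with $x_i(v)=x_i(v')$ and $b_i(v)\ne b_i(v')$ have no common neighbor. Hence there are functions $\phi_i\colon P\to\F_q$ such that
\begin{equation}\label{eq:phi}
b_i(v)=\phi_i(x_i(v))\qquad\text{for all }v\in V\text{ and }i\in[D].
\end{equation}

For each $i$, the labels of the vertices of $U$ in coordinate $i$ form a family to which Lemma~\ref{lem:rigid} applies. Let $Z_i$ be the resulting set of right labels, and let $E_i$ consist of the members of the family incident with no element of $Z_i$. Give each $u\in U$ a \emph{type} by recording, for every $i$, either an element of $Z_i$ incident with its $i$th label or the fact that this label lies in $E_i$. There are at most $(1+3\log q)^D\le\Lambda^{1/2}$ types. Let $U'$ be a largest set of vertices with the same type. Let $I$ be the set of coordinates in which this type records an element of $Z_i$, and denote that element by $(x_i,b_i)$.

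For $T\subseteq I$ of size $\ell$, let $\Pi_T$ be the set of $T$-profiles that belong to at least $\Lambda M$ vertices of $U'$. We claim that no two members of $\Pi_T$ are tangent at $(x_i)_{i\in T}$. Suppose that two are, and let $X,X'\subseteq U'$ be the sets of vertices with these profiles. By~\eqref{eq:tangent} and~\eqref{eq:phi}, all common neighbors in $V$ of a pair in $X\times X'$ lie in the cell given by $T$, $(x_i)_{i\in T}$, and $\phi_1,\ldots,\phi_D$. Every such pair has two common neighbors in $V$, which contradicts Lemma~\ref{lem:cells}.

The set $I$, the labels $(x_i,b_i)$, and the sets $E_i$ and $\Pi_T$ thus specify a container. A vertex of $U'$ outside this container has, for some $T$, a profile shared by fewer than $\Lambda M$ vertices of $U'$. Lemma~\ref{lem:containers} and~\eqref{eq:profiles} give
\[
|U'|\le\Lambda^9\delta^2n+2^DN\Lambda M
=\Lambda^9\delta^2n+2^D\Lambda^4(N+\delta^2n)\le\Lambda^{12}\delta^2n.
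\]
Together with~\eqref{eq:parameters}, this shows that
\begin{equation}\label{eq:U}
|U|\le\Lambda^{13}\delta^2n\qquad\text{and}\qquad\delta^2|U|\le\Lambda^{-8}.
\end{equation}

\smallskip\noindent\emph{The size of $V$.}
The second inequality in~\eqref{eq:U} says that $U$ is too small to give a typical pair in $B$ even one common neighbor. We deduce that
\begin{equation}\label{eq:V}
|V|\le\Lambda^{11}\delta^2n.
\end{equation}
Write $y=|V|$. We may assume that $y\ge4\Lambda^7$. Call $u\in U$ \emph{heavy} if it has at least $y/\Lambda^4$ neighbors in $V$, and let $h$ be the number of heavy vertices. By Lemma~\ref{lem:counts}(iv) and~\eqref{eq:parameters},
\[
h\le\Lambda^7\left(\delta h+\frac hy+1\right)\le\frac h2+\Lambda^7,
\]
so $h\le2\Lambda^7$. By Lemma~\ref{lem:counts}(ii), at most $\Lambda^{18}(\delta^2n)^2$ pairs in $V$ have two heavy common neighbors.

For a power of two $\Delta<y/\Lambda^4$, let $U_\Delta$ be the set of vertices of $U$ whose number of neighbors in $V$ lies in $[\Delta,2\Delta)$. Lemma~\ref{lem:counts}(iv) gives
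\[
|U_\Delta|\Delta\le\Lambda^3(\delta y|U_\Delta|+|U_\Delta|+y).
\]
It follows that $\Delta\le3\Lambda^3\delta y$, or $\Delta\le3\Lambda^3$, or $|U_\Delta|\Delta\le3\Lambda^3y$. In each case, the number of pairs in $V$ with a common neighbor in $U_\Delta$ is at most
\[
2|U_\Delta|\Delta^2\le18\Lambda^6|U|(\delta^2y^2+1)+\frac{6y^2}{\Lambda}
\le\frac{24y^2}{\Lambda}+18\Lambda^6|U|,
\]
where the last step uses~\eqref{eq:U}. There are $O(\log n)$ values of $\Delta$. Every pair in $V$ has either two heavy common neighbors or a common neighbor in some $U_\Delta$. Hence
\[
\binom y2\le\Lambda^{18}(\delta^2n)^2+o(y^2)+\Lambda^7|U|\le2\Lambda^{20}(\delta^2n)^2+o(y^2),
\]
which proves~\eqref{eq:V}.

\smallskip\noindent\emph{The number of edges.}
By Lemma~\ref{lem:counts}(iv), \eqref{eq:U}, and~\eqref{eq:V},
\[
e(H)\le\Lambda^3(\delta|U||V|+|U|+|V|)\le\Lambda^{27}(\delta^5n^2+\delta^2n).
\]
Since $\delta\le qn^{-\beta}$ and $q$ is fixed, this is the required bound.
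\end{proof}

\subsection{The lower bound and completion of the proof}\label{sec:lower}
The first bound below is that of Duke, Erd\H{o}s, and R\"odl~\cite{DER1984}, and the second is standard. We include proofs to make the ranges explicit.

\begin{proposition}\label{prop:lower}
Let $G$ have $n$ vertices and $m$ edges, and put $\rho=m/(2n^2)$. If $\rho^3n\ge12$, then $G$ has a strongly $C_6$-connected subgraph with at least $\rho^5n^2/2$ edges. If $\rho^2n\ge4$, then it has one with at least $\rho^2n$ edges.
\end{proposition}

\begin{proof}
Pass to a bipartite subgraph with at least $m/2$ edges, and add isolated vertices so that both classes have size $n$. Choose $a$ vertices from the first class and $b$ from the second, uniformly and independently. Let $\theta_{a,b}$ be the probability that all $ab$ pairs between them are edges. By the power mean inequality, $\theta_{a,b}^{1/(ab)}$ is nondecreasing in each of $a$ and $b$. In particular, it is at least $\theta_{1,1}\ge\rho$. Therefore
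\[
\theta_{2,3},\ \theta_{3,2}\le\theta_{3,3}^{2/3}\le\rho^{-3}\theta_{3,3},
\qquad
\theta_{2,2}\le\theta_{3,3}^{4/9}\le\rho^{-5}\theta_{3,3}.
\]

Suppose that $\rho^3n\ge12$. Of the $n^6\theta_{3,3}$ completely joined pairs of ordered triples, at most $3n^5(\theta_{2,3}+\theta_{3,2})\le n^6\theta_{3,3}/2$ contain a repeated vertex. Hence some labeled four-cycle $u-v-u'-v'-u$ extends to a $K_{3,3}$ in at least
\[
\frac{n^6\theta_{3,3}}{2n^4\theta_{2,2}}\ge\frac{\rho^5n^2}{2}
\]
ways. Each extension gives a different edge between $N(v)\cap N(v')$ and $N(u)\cap N(u')$. These two sets contain $u,u'$ and $v,v'$, respectively, so the subgraph between them satisfies the condition in Lemma~\ref{lem:bipartite}.

Suppose next that $\rho^2n\ge4$. The number of labeled two-edge paths with distinct ends in the first class is at least $n^3\theta_{1,1}^2-n^2\theta_{1,1}\ge\rho^2n^3/2$. Some two vertices therefore have $j\ge\rho^2n/2\ge2$ common neighbors. The resulting $K_{2,j}$ is strongly $C_6$-connected and has at least $\rho^2n$ edges.
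\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\gamma(\beta)=\max\{2-5\beta,1-2\beta\}$, which is the exponent in the theorem. Proposition~\ref{prop:lower} gives $g(n,\lfloor n^{2-\beta}\rfloor)=\Omega(n^{\gamma(\beta)})$ for $\beta<1/2$: use its first bound when $\beta<1/3$ and its second bound otherwise. For $\beta=1/2$, a single edge suffices.

For the upper bound, choose $\beta'\in(1/4,\beta)$ and $0<\eps<\min\{\beta-\beta',(4\beta'-1)/30\}$. Apply Proposition~\ref{prop:construction} with $\beta'$, $\eps$, and $\lfloor n/2\rfloor$ vertices in each class. For large $n$, the graph obtained has more than $n^{2-\beta}$ edges. Removing surplus edges, and adding an isolated vertex if $n$ is odd, creates no new strongly $C_6$-connected subgraph with an edge. Thus
\[
g(n,\lfloor n^{2-\beta}\rfloor)=O\bigl(n^{\gamma(\beta')+27\eps}\bigr).
\]
As $\gamma$ is continuous, taking $\beta'$ arbitrarily close to $\beta$ completes the proof.
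\end{proof}

\end{document}
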